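\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\seq}{\mathbf}
\newcommand{\p}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\Lip}{Lip}

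\title[Almost analytic extensions by Gaussian averaging]
{Almost analytic extensions of ultradifferentiable functions by Gaussian averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Almost analytic extensions, ultradifferentiable classes, weight matrices, holomorphic approximation}
\subjclass[2020]{26E10, 30D60, 32E30}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of F\"urd\"os, Nenning, Rainer, and Schindl which describes the Roumieu and Beurling classes of a regular weight matrix, on a bounded quasiconvex domain, by almost analytic extensions. A Gaussian average of Taylor polynomials provides entire approximants, and the extension is their telescoping series with one cutoff function in each term. Whitney jets and the regularized distance are not needed. We also prove the resulting characterization of the weight functions whose classes admit such a description.
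\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A smooth function $f$ on a real domain has extensions $F$ to $\C^n$ for which $\db F$ is flat on that domain, and the best possible rate of decay of $\db F$ measures the regularity of $f$. Dyn'kin \cite{Dynkin80} made this precise for Denjoy--Carleman classes, and Petzsche and Vogt \cite{PV} did so for non-quasianalytic classes defined by a weight function. F\"urd\"os, Nenning, Rainer, and Schindl \cite{FNRS} unified the two results by means of weight matrices. Their theorem covers the Roumieu and the Beurling case, allows quasianalytic classes, and holds up to the boundary of any bounded quasiconvex domain.

In this note we give a simpler proof of that theorem in its full generality. Beyond calculus, it uses only the identity theorem, Cauchy's estimates, and the Bochner--Martinelli formula.

\subsection{Almost analytic extensions}

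Let $U\subseteq\R^n$ be bounded and open, and write $d(z)=d(z,\ol U)$ for the Euclidean distance from $z\in\C^n$ to $\ol U$. Given an increasing function $h:[0,\infty)\to[0,1]$ and $\rho>0$, an \emph{$(h,\rho)$-almost analytic extension} of $f:U\to\R$ is a function $F\in C^1_c(\C^n)$ such that, for some constant $A$,
\[
F|_U=f\quad\text{and}\quad |\db F(z)|\le A\,h(\rho\, d(z)),\quad z\in\C^n.
\]
The main theorem of \cite{FNRS} says that the classes of a regular weight matrix consist exactly of the functions which have such extensions, with $h$ determined by the matrix. We state it as Theorems \ref{thm:R} and \ref{thm:B}. For the classes of Braun, Meise, and Taylor \cite{BMT} it leads to the following result, whose terms are explained in Section \ref{sec:omega}.

\begin{theorem}[{\cite[Theorem 1.5]{FNRS}}]\label{thm:omega}
For a weight function $\om$ with $\om(t)=o(t)$ as $t\to\infty$, the following conditions are equivalent.
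\begin{enumerate}
\item The class $\cE^{\{\om\}}$ admits a description by almost analytic extensions.
\item The class $\cE^{(\om)}$ admits a description by almost analytic extensions.
\item The class $\cE^{\{\om\}}$ is closed under composition.
\item The class $\cE^{(\om)}$ is closed under composition.
\item Some concave weight function is equivalent to $\om$.
\end{enumerate}
\end{theorem}

\subsection{The method and earlier work}

The difficulty lies in constructing $F$, especially near $\p U$, since a quasianalytic function need not continue beyond the boundary within its class. The proof in \cite{FNRS} refines Dyn'kin's. One extends $f$ to a Whitney ultrajet on $\ol U$, evaluates a Taylor polynomial whose base point and degree depend measurably on $z$, and mollifies the result at a variable scale given by a regularized distance. After estimating $\db F$, one must still prove that $F$ is differentiable at the points of $\ol U$. Other constructions use the Fourier transform \cite{PV,AB} or a modified Taylor series at $\real z$ (see \cite{BS}, and \cite{DV} for a harmonic analogue). These require $f$ to be defined at $\real z$, so they do not address the boundary.

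We take instead
\[
F=\chi_0H_0+\sum_{j\ge1}\chi_j\,(H_j-H_{j-1}).
\]
Here $\chi_j$ is an ordinary cutoff function at distance about $2^{-j}$ from $U$, and $H_j$ is an \emph{entire} function, namely a Gaussian average of finitely many Taylor polynomials of $f$ of one fixed degree. The series converges with all its derivatives, so $F$ is smooth. The operator $\db$ falls only on the cutoff functions, so at each point at most one term contributes to $\db F$. Everything therefore follows from a bound for $H_j-H_{j-1}$.

Several ingredients are old. Choosing the optimal degree of a Taylor polynomial according to the distance is Dyn'kin's idea. Entire approximation by Gaussian kernels goes back to Weierstrass and Whitney \cite{Whitney}. Gluing holomorphic approximants with cutoff functions is a known device in one variable \cite{Dynkin93}. Closest to our scheme is the work of Zoubeir \cite{Zoubeir}, who derives Dyn'kin's extension for certain Carleman classes on $[-1,1]$ from series of holomorphic functions. In \cite{Thilliez,NRS,BK} the order is the opposite one: holomorphic approximants are deduced from the extension theorem. For the easy implication (Proposition \ref{prop:converse}) we keep the argument of \cite{Dynkin80,FNRS}.

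Two steps appear to be new. Lemma \ref{lem:gauss} constructs the approximants directly, in any dimension and up to the boundary. Lemma \ref{lem:convex} reduces the regularity condition of \cite{FNRS} to log-convexity.

\section{Weights and ultradifferentiable classes}

\subsection{Weight matrices}

We use the terminology of \cite{FNRS}, with $\N=\{0,1,\dots\}$. A \emph{weight sequence} is a positive log-convex sequence $\seq M=(M_k)_{k\in\N}$ with $1=M_0\le M_1$ and $M_k^{1/k}\to\infty$. We write $m_k:=M_k/k!$, and likewise $m'_k:=M'_k/k!$, etc. A \emph{weight matrix} $\fM$ is a non-empty set of weight sequences which is totally ordered by pointwise comparison. For $f\in C^\infty(U)$ and $\rho>0$ put
\[
\|f\|^{\seq M}_\rho:=\sup_{x\in U,\ \al\in\N^n}\frac{|\p^\al f(x)|}{\rho^{|\al|}M_{|\al|}}.
\]
The \emph{Roumieu class} $\cB^{\{\fM\}}(U)$ consists of those $f$ for which this is finite for some $\seq M\in\fM$ and some $\rho>0$. For the \emph{Beurling class} $\cB^{(\fM)}(U)$ it must be finite for all $\seq M\in\fM$ and all $\rho>0$. Square brackets stand for either case.

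\subsection{Regular weight matrices}

If $m_k^{1/k}\to\infty$, we set $h_{\seq m}(t):=\inf_{k\in\N}m_kt^k$ for $t\ge0$ and, for $t>0$,
\[
\ol\Gamma_{\seq m}(t):=\min\{k: m_kt^k=h_{\seq m}(t)\},\qquad
\ul\Gamma_{\seq m}(t):=\min\{k: m_{k+1}/m_k\ge 1/t\}.
\]
These are the first global and the first local minimum of $k\mapsto m_kt^k$. They agree if $\seq m$ is log-convex. Consider two conditions on a pair $(\seq M,\seq M')$:
\begin{align}
&\exists C\ge1\ \forall t>0:\quad \ol\Gamma_{\seq m'}(Ct)\le\ul\Gamma_{\seq m}(t),\label{G}\\
&\exists C\ge1\ \forall k\in\N:\quad M_{k+1}\le C^{k+1}M'_k.\label{D}
\end{align}

\begin{definition}
Let $\fM$ be a weight matrix with $m_k^{1/k}\to\infty$ for all $\seq M\in\fM$. It is \emph{R-regular} if, given $\seq M\in\fM$, each of \eqref{G} and \eqref{D} holds for some $\seq M'\in\fM$. It is \emph{B-regular} if, given $\seq M'\in\fM$, each of them holds for some $\seq M\in\fM$.
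\end{definition}

This is \cite[Definition 2.6]{FNRS}, except that there the Beurling version of \eqref{D} is written with $C^k$, which only adds the normalization $M_1=1$.

Regularity will be used only through the following lemma. Compare \cite[Lemma 8]{RS2}, where a log-convex sequence is interpolated under a hypothesis stronger than \eqref{G}.

\begin{lemma}\label{lem:convex}
If $(\seq M,\seq M')$ satisfies \eqref{G} and $(\seq M',\seq M'')$ satisfies \eqref{D}, then there are a log-convex sequence $(\ell_k)$ and a constant $C$ such that
\[
m_k\le\ell_k\quad\text{and}\quad \ell_{k+1}\le C^{k+1}m''_k,\qquad k\in\N.
\]
\end{lemma}

\begin{proof}
Put $\lambda_k:=\max_{1\le i\le k}m_i/m_{i-1}$, $\ell_0:=1$, and $\ell_k:=\lambda_1\cdots\lambda_k$. Then $(\ell_k)$ is log-convex and $m_k\le\ell_k$. By \eqref{D} it suffices to prove $\ell_k\le C^km'_k$, where $C$ is the constant in \eqref{G}.

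This is clear for $k=0$, and we use induction. For $k\ge1$ and $t:=1/\lambda_k$ we have $p:=\ol\Gamma_{\seq m'}(Ct)\le\ul\Gamma_{\seq m}(t)<k$. Hence
\[
\ell_kt^k\le\ell_pt^p\le m'_p(Ct)^p\le m'_k(Ct)^k,
\]
by $\lambda_it\le1$ for $i\le k$, the induction hypothesis, and the definition of $p$.
\end{proof}

\subsection{Quasiconvex domains}

A non-empty open set $U\subseteq\R^n$ is a \emph{quasiconvex domain} if there is $\kappa\ge1$ such that all $a,b\in U$ are connected in $U$ by a path of length at most $\kappa|a-b|$.

\section{Description of the classes by almost analytic extensions}

\subsection{Characterization theorems}

The next two statements are Theorems 3.2 and 3.4 of \cite{FNRS}.

\begin{theorem}[Roumieu case]\label{thm:R}
Suppose that $\fM$ is R-regular and $U\subseteq\R^n$ is a bounded quasiconvex domain. A function $f:U\to\R$ lies in $\cB^{\{\fM\}}(U)$ if and only if it has an $(h_{\seq m},\rho)$-almost analytic extension for some $\seq M\in\fM$ and some $\rho>0$.
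\end{theorem}

\begin{theorem}[Beurling case]\label{thm:B}
Suppose that $\fM$ is B-regular and $U\subseteq\R^n$ is a bounded quasiconvex domain. A function $f:U\to\R$ lies in $\cB^{(\fM)}(U)$ if and only if it has an $(h_{\seq m},\rho)$-almost analytic extension for every $\seq M\in\fM$ and every $\rho>0$.
\end{theorem}

Since balls are quasiconvex, the theorems also describe the corresponding local classes on arbitrary open sets.

\subsection{Proofs of Theorems \ref{thm:R} and \ref{thm:B}}

We begin with the easy implication.

\begin{proposition}\label{prop:converse}
There is a constant $R=R(n)$ such that every $f:U\to\R$ with an $(h_{\seq m},\rho)$-almost analytic extension is smooth and satisfies $\|f\|^{\seq M}_{R\rho}<\infty$.
\end{proposition}

\begin{proof}
For $F\in C^1_c(\C^n)$ the Bochner--Martinelli formula \cite[IV.1]{Range} reads
\[
F(z)=\sum_{j=1}^n\int_{\C^n}K_j(z-\zeta)\,\frac{\p F}{\p\ol\zeta_j}(\zeta)\,d\mathcal L^{2n}(\zeta),
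\qquad K_j(w):=\frac{(n-1)!}{\pi^n}\frac{\ol w_j}{|w|^{2n}}.
\]
The kernels are real analytic off the origin and homogeneous of degree $1-2n$. By compactness of the unit sphere, $|\p^\al K_j(w)|\le R^{|\al|+1}|\al|!\,|w|^{1-2n-|\al|}$ for some $R=R(n)$. Let $F$ be the extension of $f$, and let $x\in U$ and $\zeta\notin\R^n$. Since $d(\zeta)\le|x-\zeta|$, for every $p\in\N$ we get
\[
|\p_x^\al K_j(x-\zeta)|\,|\db F(\zeta)|\le A\,R^{|\al|+1}|\al|!\,m_p\,\rho^p\,|x-\zeta|^{p-|\al|+1-2n}.
\]
With $p=|\al|+2n-1$ the bound is independent of $x$ and $\zeta$, so we may differentiate under the integral sign any number of times. With $p=|\al|$ we obtain the assertion, because the integral of $|x-\zeta|^{1-2n}$ over $\supp F$ is bounded in $x$.
\end{proof}

For the construction, let $U$ be a bounded quasiconvex domain with constant $\kappa$, and set $L:=13\kappa\sqrt n$. Assume that $f\in C^\infty(U)$ satisfies
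\begin{equation}\label{bound}
|\p^\al f(a)|\le|\al|!\,\ell_{|\al|},\qquad a\in U,\ \al\in\N^n,
\end{equation}
for some positive sequence $(\ell_k)$. For $a\in U$ and $k\ge1$ let
\[
P^k_a(z):=\sum_{|\al|<k}\p^\al f(a)\frac{(z-a)^\al}{\al!},\qquad z\in\C^n.
\]
By the multinomial theorem, $\sum_{|\al|=i}|w^\al|/\al!\le(\sqrt n\,|w|)^i/i!$. Hence
\begin{equation}\label{degree}
|P^{i+1}_a(z)-P^i_a(z)|\le\ell_i\big(\sqrt n\,|z-a|\big)^i.
\end{equation}
When $P^k_a(z)$ is differentiated with respect to $a_\nu$, all terms cancel except
\[
\sum_{|\al|=k-1}\p_\nu\p^\al f(a)\frac{(z-a)^\al}{\al!}.
\]
So $|\nabla_aP^k_a(z)|\le k\,\ell_k\,n^{k/2}|z-a|^{k-1}$. Integrate this along a path in $U$ from $a$ to $b$ of length at most $\kappa|a-b|$. At arc length $s$ the distance to $z$ is at most $|z-a|+s$, and therefore
\begin{equation}\label{base}
|P^k_b(z)-P^k_a(z)|\le\ell_k\,n^{k/2}\big(|z-a|+\kappa|a-b|\big)^k,\qquad a,b\in U.
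\end{equation}

The key point is that a single entire function is close to all these polynomials near their base points.

\begin{lemma}\label{lem:gauss}
For every $k\ge1$ and $r>0$ there is an entire function $H$ on $\C^n$ such that
\[
|H(z)-P^k_a(z)|\le2^{n/2}\,\ell_k(Lr)^k\qquad\text{whenever } a\in U \text{ and } |z-a|\le r.
\]
\end{lemma}

\begin{proof}
Choose a finite set $X\subseteq U$ such that every point of $U$ is within distance $r$ of $X$. For $b\in X$ let $V_b$ be the set of $x\in\R^n$ for which $b$ is a nearest point of $X$. These sets partition $\R^n$ up to a null set. Define the entire function
\[
H(z):=\sum_{b\in X}P^k_b(z)\int_{V_b}g(z-x)\,dx,\qquad
g(w):=\Big(\frac{k}{\pi r^2}\Big)^{n/2}e^{-k(w_1^2+\dots+w_n^2)/r^2}.
\]
We have $\int_{\R^n}g(z-x)\,dx=1$ for real $z$, and hence for all $z\in\C^n$. Thus
\[
H(z)-P^k_a(z)=\sum_{b\in X}\int_{V_b}\big(P^k_b(z)-P^k_a(z)\big)\,g(z-x)\,dx.
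\]
Let $|z-a|\le r$ and write $x=\real z+ru$. Since $|\imag z|\le r$,
\[
|g(z-x)|\le\Big(\frac{k}{\pi r^2}\Big)^{n/2}e^{k(1-|u|^2)}.
\]
If $x\in V_b$, then $|x-b|\le|x-a|+r$ and $|x-a|\le r(1+|u|)$, whence
\[
|z-a|+\kappa|a-b|\le\kappa r\,(4+2|u|)\le4\kappa r\,e^{|u|/2}.
\]
Now \eqref{base} and $|u|/2\le1/8+|u|^2/2$ give
\[
|H(z)-P^k_a(z)|\le\ell_k\big(4e^{9/8}\kappa\sqrt n\,r\big)^k\Big(\frac k\pi\Big)^{n/2}\int_{\R^n}e^{-k|u|^2/2}\,du
\le2^{n/2}\ell_k(Lr)^k.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:extension}
If $(\ell_k)$ is log-convex and $\ell_k^{1/k}\to\infty$, then there are $F\in C^\infty_c(\C^n)$ and $A>0$ such that $F|_U=f$ and
\begin{equation}\label{goal}
|\db F(z)|\le A\inf_{k\in\N}\ell_{k+1}\big(8L\,d(z)\big)^k,\qquad z\in\C^n.
\end{equation}
\end{proposition}

\begin{proof}
Put $\ve(r):=\min_{k\ge1}\ell_k(Lr)^k$ and $r_j:=2^{-j}$ for $j\in\N$. Let $k_j$ realize the minimum for $r=r_j$, and let $H_j$ be given by Lemma \ref{lem:gauss} for $k_j$ and $r_j$.

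Suppose that $j\ge1$, $a\in U$, and $|z-a|\le r_j$. The sequence $i\mapsto\ell_i(Lr_j)^i$ is at most $\ve(r_{j-1})$ at $i=k_{j-1}$ and at $i=k_j$. By log-convexity the same is true between these indices. Since $L\ge2\sqrt n$, \eqref{degree} yields
\[
|P^{k_j}_a(z)-P^{k_{j-1}}_a(z)|\le\sum_{i\ge1}2^{-i}\,\ve(r_{j-1})=\ve(r_{j-1}).
\]
Adding the estimates of Lemma \ref{lem:gauss} for $H_j$ and $H_{j-1}$, we find
\begin{equation}\label{difference}
|H_j-H_{j-1}|\le(1+2^{1+n/2})\,\ve(2r_j)\qquad\text{on }\{d<r_j\}.
\end{equation}

Take $\chi_j\in C^\infty_c(\{d<r_j/2\})$ which equals $1$ on $\{d<r_j/4\}$ and whose derivatives of order $p$ are $O(r_j^{-p})$. For instance, mollify the indicator function of $\{d<3r_j/8\}$ at scale $r_j/16$. Set
\[
F:=\chi_0H_0+\sum_{j\ge1}\chi_j\,(H_j-H_{j-1}).
\]
By \eqref{difference} and Cauchy's estimates, the derivatives of order $p$ of the $j$th term are $O(r_j^{-p}\ve(2r_j))$. This is $O(r_j)$, because $\ve(r)\le\ell_{p+1}(Lr)^{p+1}$. So the series converges uniformly with all derivatives, and $F\in C^\infty_c(\C^n)$. At $a\in U$ the partial sums are $H_j(a)$, and they tend to $f(a)=P^{k_j}_a(a)$ by Lemma \ref{lem:gauss}.

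Since the $H_j$ are holomorphic,
\[
\db F=H_0\,\db\chi_0+\sum_{j\ge1}(H_j-H_{j-1})\,\db\chi_j.
\]
The $j$th term vanishes outside the shell $\{r_j/4\le d<r_j/2\}$, and these shells are disjoint. In the shell with index $j\ge1$, \eqref{difference} gives, for all $k\in\N$,
\[
|\db F(z)|\le C\,\frac{\ve(2r_j)}{r_j}\le2LC\,\ell_{k+1}(2Lr_j)^k\le2LC\,\ell_{k+1}\big(8L\,d(z)\big)^k,
\]
where $C=C(n)$. In the shell with index $0$, $\db F$ is bounded and the infimum in \eqref{goal} is at least $\min_k\ell_k>0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:R} and \ref{thm:B}]
In both theorems the ``if'' part is Proposition \ref{prop:converse}.

Let $\seq M,\seq M',\seq M''\in\fM$, $(\ell_k)$, and $C$ be as in Lemma \ref{lem:convex}, and suppose that $\|f\|^{\seq M}_\rho<\infty$. Then a positive multiple of $f$ satisfies \eqref{bound} with the log-convex sequence $(\rho^k\ell_k)$. Since $\rho^{k+1}\ell_{k+1}\le(C\rho)^{k+1}m''_k$, Proposition \ref{prop:extension} shows that $f$ has an $(h_{\seq m''},8LC\rho)$-almost analytic extension.

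In the Roumieu case, $\seq M$ and $\rho$ are given by $f$, and R-regularity supplies $\seq M'$ and then $\seq M''$. In the Beurling case, let $\seq M''\in\fM$ and $\sigma>0$ be prescribed. B-regularity supplies $\seq M'$ and then $\seq M$. This fixes $C$, and we take $\rho=\sigma/(8LC)$.
\end{proof}

\begin{remark}
The extension is $C^\infty$ and, once $(\ell_k)$ is fixed, depends linearly on $f$. By \eqref{difference} the $H_j$ are bounded on $\{d<r_j\}$ uniformly in $j$, and $|f-H_j|\le2^{n/2}\ve(r_j)$ on $U$. Thus the proof also yields holomorphic approximants of the kind used in \cite{Thilliez,NRS,BK}, without solving a $\db$-equation.
\end{remark}

\section{Application to weight functions}\label{sec:omega}

It remains to deduce Theorem \ref{thm:omega}. The equivalence of its conditions (3)--(5) is known from \cite{Peetre,FG,RS1}. The passage from concave weights to log-convex sequences is known from \cite[Proposition 3]{RS2}. Both are quoted in \cite{FNRS}. We include direct arguments, so that nothing has to be quoted here.

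\subsection{Weight functions}

A \emph{weight function} is a continuous increasing $\om:[0,\infty)\to[0,\infty)$ such that $\om(0)=0$, $\om$ is a convex function of $\log t$, and $\om(2t)=O(\om(t))$, $\om(t)=O(t)$, $\log t=o(\om(t))$ as $t\to\infty$. Put
\[
W^x_k:=\sup_{t\ge1}t^ke^{-\om(t)/x},\qquad x>0,\ k\in\N.
\]
The class $\cB^{\{\om\}}(U)$, respectively $\cB^{(\om)}(U)$, consists of the smooth $f$ with $\sup_U|\p^\al f|=O(W^x_{|\al|})$ for some $x$, respectively for all $x$. The classes $\cE^{[\om]}$ are defined by requiring this on relatively compact open subsets. Two weight functions are \emph{equivalent} if each is $O$ of the other at infinity. The formula for $W^x_k$ shows that they then define the same classes.

As in \cite[Theorem 4.8]{FNRS}, condition (1) of Theorem \ref{thm:omega} means that there is an R-regular matrix $\fS$ such that, for every bounded quasiconvex domain $U$, the elements of $\cB^{\{\om\}}(U)$ are exactly the functions with an $(h_{\seq s},\rho)$-almost analytic extension for some $\seq S\in\fS$ and $\rho>0$. Condition (2) is the analogue for $\cB^{(\om)}(U)$, with $\fS$ B-regular and ``all'' in place of ``some''.

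\subsection{Proof of Theorem \ref{thm:omega}}

\subsubsection*{\textup{(5)} implies \textup{(1)} and \textup{(2)}}
We may assume that $\om$ is concave. Then $\om(t)=\inf_{\tau>0}(\om^\star(\tau)+\tau t)$, where $\om^\star(\tau):=\sup_{t\ge0}(\om(t)-\tau t)\in[0,\infty)$. Exchanging two suprema gives, for $k\ge1$,
\[
\sup_{t>0}t^ke^{-\om(t)/x}=\Big(\frac{kx}{e}\Big)^k\sup_{\tau>0}\tau^{-k}e^{-\om^\star(\tau)/x}.
\]
Set $s^x_k:=\max\{1,\sup_{\tau>0}\tau^{-k}e^{-\om^\star(\tau)/x}\}$ and $S^x_k:=k!\,s^x_k$. As a supremum of geometric sequences, $\seq s^x$ is log-convex. It increases with $x$, $s^x_0=1$, and $(s^x_k)^{1/k}\to\infty$. So $\fS:=\{\seq S^x:x>0\}$ is a weight matrix, and each pair $(\seq S^x,\seq S^x)$ satisfies \eqref{G}.

For large $k$ we have $W^x_k=(kx/e)^ks^x_k$, so $(W^x_k/S^x_k)^{1/k}$ is bounded above and away from zero. Concavity gives $\om(\rho t)\le\rho\,\om(t)$ and hence $\rho^kW^x_k\le W^{\rho x}_k$ for $\rho\ge1$. Therefore $\cB^{[\om]}=\cB^{[\fS]}$. Finally, $te^{-\om(t)/(2x)}$ is bounded, so $W^x_{k+1}=O(W^{2x}_k)$ and $(\seq S^x,\seq S^{2x})$ satisfies \eqref{D}. Thus $\fS$ is R- and B-regular, and Theorems \ref{thm:R} and \ref{thm:B} apply.

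\subsubsection*{\textup{(1)} implies \textup{(3)}, and \textup{(2)} implies \textup{(4)}}
This is the argument of \cite[Proposition 1.1]{FNRS}. The claim is local, so let $g:V\to U$ and $f:U\to\R$ be of class $\cB^{[\om]}$ on balls. Take an $(h_{\seq s},\sigma)$-almost analytic extension $G$ of $g$ (componentwise), and then an $(h_{\seq s},\rho)$-almost analytic extension $F$ of $f$. A common $\seq S$ exists because $\fS$ is totally ordered. We have
\[
|\db(F\circ G)|\le C\big(|\db G|+|\db F|\circ G\big),\qquad d(G(z),\ol U)\le\Lip(G)\,d(z,\ol V).
\]
Multiplied by a cutoff function equal to $1$ near $\ol V$, $F\circ G$ is thus an $(h_{\seq s},\max\{\sigma,\rho\Lip(G)\})$-almost analytic extension of $f\circ g$. In the Beurling case $\seq S$ and $\sigma$ are arbitrary, and $\rho$ can be chosen after $G$.

\subsubsection*{Each of \textup{(3)} and \textup{(4)} implies \textup{(5)}}
We claim that there are $C,t_0>0$ with
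\begin{equation}\label{subadd}
\om(pt)\le Cp\,\om(t)\qquad\text{for all integers } p\ge1 \text{ and all } t\ge t_0.
\end{equation}
If not, then for $j\ge1$ there are $t_j\ge j$ and integers $p_j\ge1$ such that $\om(t_j)\ge2$ and $\om(T_j)>j^2p_j\om(t_j)$, where $T_j:=p_jt_j$. Put
\[
c_j:=e^{-j\om(t_j)},\qquad g(y):=\sum_{j\ge1}c_j\big(e^{it_jy}+e^{-it_jy}\big).
\]
Then $|g|<1/2$, and $g\in\cB^{(\om)}(\R)$ because $c_jt_j^k\le W^x_ke^{-(j-1/x)\om(t_j)}$. Real analytic functions are of class $\cE^{(\om)}$, since $\om(t)=o(t)$. So either hypothesis gives $u:=1/(1-g)\in\cE^{\{\om\}}(\R)$.

Expanding $u=\sum_pg^p$ produces a termwise differentiable series of exponentials with non-negative coefficients, and one of its terms is $c_j^{p_j}e^{iT_jy}$. Hence there are $A,x>0$ such that, for all $j$ and all even $k$,
\[
c_j^{p_j}T_j^k\le|u^{(k)}(0)|\le A\,W^x_k.
\]
By convexity in $\log t$ there is a real $q\ge0$ for which $t^qe^{-\om(t)/x}$ is maximal at $t=T_j$. For the even $k\in(q-2,q]$ this gives $W^x_k\le T_j^{k+2}e^{-\om(T_j)/x}$. Consequently
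\[
\om(T_j)/x\le jp_j\om(t_j)+2\log T_j+\log A=o(\om(T_j))\quad\text{as } j\to\infty,
\]
a contradiction. This proves \eqref{subadd}.

By \eqref{subadd}, $\om(s)\le C(1+s/t)\,\om(t)$ for $s\ge0$ and $t\ge t_0$. The right-hand side is affine in $s$, so the least concave majorant $\tilde\om$ of $\om$ satisfies $\om\le\tilde\om\le2C\om$ on $[t_0,\infty)$. Moreover,
\[
\tilde\om(t)=\sup\big\{\theta\,\om(at)+(1-\theta)\,\om(bt):\ \theta\in[0,1],\ a,b\ge0,\ \theta a+(1-\theta)b=1\big\}
\]
is increasing and convex in $\log t$. It is continuous at $0$ with value $0$, because for each $\delta>0$ there is $C_\delta$ with $\om(t)\le\delta+C_\delta t$. So $\tilde\om$ is a concave weight function equivalent to $\om$. \qed

\begin{thebibliography}{99}

\bibitem{AB} M.~Andersson and B.~Berndtsson, \emph{Almost holomorphic extensions of ultradifferentiable functions}, J. Anal. Math. \textbf{89} (2003), 337--365.

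\bibitem{BK} A.~Belotto da Silva and A.~Kiro, \emph{Division and noetherianity in quasianalytic Denjoy--Carleman classes}, arXiv:2610.40265 (2026).

\bibitem{BMT} R.~W. Braun, R.~Meise, and B.~A. Taylor, \emph{Ultradifferentiable functions and Fourier analysis}, Results Math. \textbf{17} (1990), 206--237.

\bibitem{BS} N.~Braun Rodrigues and A.~V. da Silva Jr., \emph{Approximate solutions of vector fields and an application to Denjoy--Carleman regularity of solutions of a nonlinear PDE}, arXiv:1809.06803.

\bibitem{DV} A.~Debrouwere and J.~Vindas, \emph{Quasianalytic functionals and ultradistributions as boundary values of harmonic functions}, arXiv:2011.06703.

\bibitem{Dynkin80} E.~M. Dyn'kin, \emph{Pseudoanalytic extension of smooth functions. The uniform scale}, Amer. Math. Soc. Transl. (2) \textbf{115} (1980), 33--58.

\bibitem{Dynkin93} E.~M. Dyn'kin, \emph{The pseudoanalytic extension}, J. Anal. Math. \textbf{60} (1993), 45--70.

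\bibitem{FG} C.~Fern\'andez and A.~Galbis, \emph{Superposition in classes of ultradifferentiable functions}, Publ. Res. Inst. Math. Sci. \textbf{42} (2006), 399--419.

\bibitem{FNRS} S.~F\"urd\"os, D.~N. Nenning, A.~Rainer, and G.~Schindl, \emph{Almost analytic extensions of ultradifferentiable functions with applications to microlocal analysis}, J. Math. Anal. Appl. \textbf{481} (2020), 123451; arXiv:1904.07634.

\bibitem{NRS} D.~N. Nenning, A.~Rainer, and G.~Schindl, \emph{Nonlinear conditions for ultradifferentiability}, J. Geom. Anal. \textbf{31} (2021); arXiv:2102.03871.

\bibitem{Peetre} J.~Peetre, \emph{Concave majorants of positive functions}, Acta Math. Acad. Sci. Hungar. \textbf{21} (1970), 327--333.

\bibitem{PV} H.-J. Petzsche and D.~Vogt, \emph{Almost analytic extension of ultradifferentiable functions and the boundary values of holomorphic functions}, Math. Ann. \textbf{267} (1984), 17--35.

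\bibitem{RS1} A.~Rainer and G.~Schindl, \emph{Equivalence of stability properties for ultradifferentiable function classes}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. \textbf{110} (2016), 17--32; arXiv:1407.6673.

\bibitem{RS2} A.~Rainer and G.~Schindl, \emph{On the extension of Whitney ultrajets, II}, Studia Math. \textbf{250} (2020), 283--295; arXiv:1808.10253.

\bibitem{Range} R.~M. Range, \emph{Holomorphic functions and integral representations in several complex variables}, Graduate Texts in Mathematics 108, Springer, 1986.

\bibitem{Thilliez} V.~Thilliez, \emph{Functions with ultradifferentiable powers}, Results Math. \textbf{75} (2020); arXiv:1909.00177.

\bibitem{Whitney} H.~Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\bibitem{Zoubeir} H.~Zoubeir, \emph{Holomorphic series expansion of functions of Carleman type on the interval $[-1,1]$}, Publ. Inst. Math. (Beograd) (N.S.) \textbf{102(116)} (2017), 247--262.

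\end{thebibliography}

\end{document}
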